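# Magnetic Thomas–Fermi Theory for the Hartree Model of Anyons: Validity at Integer Filling and Failure Otherwise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hartree functional of $N$ trapped anyons, in which fermions move in a magnetic field equal to $2\pi\alpha$ times their own density. Levitt, Lundholm and Rougerie proposed that, for fixed $\alpha$ and large $N$, its ground state is described by an explicit magnetic Thomas–Fermi functional. We prove that this description is asymptotically exact if and only if $1/\alpha$ is an integer. For all other $\alpha\in(0,1)$ the limit is a Thomas–Fermi theory whose coefficient lies strictly between that of free fermions and the proposed one. In that case the densities of approximate minimizers converge weakly but not strongly.

## 1. Introduction and Main Results

### 1.1 Introduction

Identical particles in the plane can obey statistics that are neither bosonic nor fermionic [LM, W]. Such anyons can be represented as fermions that each carry a magnetic flux $2\pi\alpha$. In the average-field, or Hartree, approximation the individual fluxes are replaced by the field $B=2\pi\alpha\rho$, where $\rho$ is the particle density. If $\rho$ is constant, the particles occupy Landau levels with filling factor $1/\alpha$. The state with $\alpha=1/n$ and $n$ filled levels is the starting point of the theory of anyon superconductivity [FHL, CWWH].

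Rigorous work on effective models has concentrated on statistics that become trivial as $N\to\infty$. For almost bosonic anyons, the average-field functional was derived in [LR] and its local density approximation was established in [CLR]. For almost fermionic extended anyons, with $\alpha\propto N^{-1/2}$, Girardot and Rougerie [GR] obtained ordinary Thomas–Fermi theory. The thermodynamic limit of the many-body problem at fixed statistics is treated in [TL].

Levitt, Lundholm and Rougerie [LLR] studied the fermionic Hartree functional at fixed $\alpha$. They assumed that the density is locally constant and arrived at a magnetic Thomas–Fermi functional of the type introduced in [LSY], with an explicit coefficient $c(\alpha)$. They claimed that it gives the energy and the density for large $N$. They supported this by computations with up to 100 particles and did not pursue a rigorous justification.

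The difficulty is that nothing forces $\rho$, and hence $B$, to vary slowly on the scale of the magnetic length. A lower bound must therefore cover strongly inhomogeneous fields. The Li–Yau inequality [LY] was extended to constant fields in [ELV], but the bounds for general fields that follow from [LW] lose a constant factor, see [FLW]. In this article we decide the claim of [LLR] for every $\alpha$.

### 1.2 The Hartree functional

Throughout, $0<\alpha\le1$. A *state* is an operator $\gamma$ on $L^2(\mathbb R^2)$ with $0\le\gamma\le1$ and $\operatorname{Tr}(1-\Delta)\gamma<\infty$. If $\gamma=\sum_l|f_l\rangle\langle f_l|$ and $A$ is a vector potential, we write
$$\rho=\sum_l|f_l|^2,\qquad \tau_A=\sum_l|(-i\nabla+A)f_l|^2$$
for the density and the kinetic energy density. With $x^\perp=(-x_2,x_1)$, the self-generated potential is
$$A[\rho](x)=\alpha\int_{\mathbb R^2}\frac{(x-y)^\perp}{|x-y|^2}\rho(y)\,dy,\qquad \operatorname{curl}A[\rho]=2\pi\alpha\rho .$$
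The Hartree functional and its ground state energy are
$$\mathcal E_N(\gamma)=\mathcal K(\gamma)+N\int V\rho,\qquad \mathcal K(\gamma)=\int\tau_{A[\rho]},$$
$$E^{\rm H}(N,\alpha)=\inf\{\mathcal E_N(\gamma):\ \gamma\text{ a state},\ \gamma^2=\gamma,\ \operatorname{Tr}\gamma=N\}.$$

**Assumption 1.1.** The potential $V$ is continuous and nonnegative, and $V(x)\to\infty$ as $|x|\to\infty$.

A state is *supported* in a square $Q$ if $\rho=0$ outside $Q$. We define
$$c_{\rm H}(\alpha)=\inf\Big\{\frac{|Q|\,\mathcal K(\gamma)}{2\pi(\operatorname{Tr}\gamma)^2}:\ \gamma\ne0\text{ a state supported in }Q\Big\}.\tag{1.1}$$
A dilation by $\ell$ multiplies $\mathcal K$ by $\ell^{-2}$, so $c_{\rm H}(\alpha)$ does not depend on $Q$.

### 1.3 The magnetic Thomas–Fermi functional

For $c>0$ let
$$E^{\rm TF}(c)=\min\Big\{\int\big(2\pi c\,\rho^2+V\rho\big):\ \rho\ge0,\ \int\rho=1\Big\}.$$
The unique minimizer is $\rho^{\rm TF}_c=(\lambda-V)_+/(4\pi c)$, with $\lambda$ fixed by the normalization. The energy is strictly increasing in $c$. Different values of $c$ have different minimizers, since a common minimizer would be continuous, compactly supported and constant where positive.

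Write $1/\alpha=n+\theta$ with $n\in\{1,2,\dots\}$ and $0\le\theta<1$. At constant density $\rho$ and field $2\pi\alpha\rho$, filling the Landau levels from below gives the energy $2\pi c(\alpha)\rho^2$ per unit area, where
$$c(\alpha)=(2n+1)\alpha-n(n+1)\alpha^2=1+\alpha^2\theta(1-\theta).\tag{1.2}$$
The claims of [LLR, Section IV], read as statements about the limit $N\to\infty$, are
$$N^{-2}E^{\rm H}(N,\alpha)\to E^{\rm TF}(c(\alpha)),\qquad \rho_N/N\to\rho^{\rm TF}_{c(\alpha)},\tag{1.3}$$
where $\rho_N$ is the density of a minimizer.

### 1.4 Main results

We call rank-$N$ projections $\gamma_N$ *approximate minimizers* if $\mathcal E_N(\gamma_N)\le E^{\rm H}(N,\alpha)+o(N^2)$. The first theorem identifies the limit in terms of (1.1).

**Theorem 1.** *Under Assumption 1.1,*
$$\lim_{N\to\infty}N^{-2}E^{\rm H}(N,\alpha)=E^{\rm TF}(c_{\rm H}(\alpha)).\tag{1.4}$$
*The densities of approximate minimizers satisfy $\rho_N/N\rightharpoonup\rho^{\rm TF}_{c_{\rm H}(\alpha)}$ weakly in $L^2(\mathbb R^2)$.*

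The second theorem compares $c_{\rm H}(\alpha)$ with $c(\alpha)$.

**Theorem 2.**

*(a) If $1/\alpha$ is an integer, then $c_{\rm H}(\alpha)=c(\alpha)=1$.*

*(b) If $1/\alpha$ is not an integer, then*
$$1<c_{\rm H}(\alpha)\le c(\alpha)-\beta_n\,\alpha^3\min\{\theta,1-\theta\}^2<c(\alpha).\tag{1.5}$$
*Here, with the Laguerre polynomial $L_n$,*
$$\beta_n=\frac12\sup_{q>0}\frac{d}{dq}\Big(\frac{F_n(q)^2}{q}\Big)>0,\qquad F_n(q)=L_n(q^2/2)\,e^{-q^2/4}.$$

*(c) If $1/\alpha$ is not an integer and Assumption 1.1 holds, then for approximate minimizers no subsequence of $\rho_N/N$ converges in $L^1(\mathbb R^2)$.*

**Remarks 1.2.**

(a) Each statement in (1.3) therefore holds if and only if $1/\alpha$ is an integer, the second in the weak sense.

(b) The discrepancy exhibited in (1.5) is small. Choosing $q=\sqrt3$ gives $\beta_1\ge e^{-3/2}/3$. Hence $c_{\rm H}(2/3)\le1.1057$, whereas $c(2/3)=10/9$. This is compatible with the qualitative numerical agreement reported in [LLR].

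(c) We do not compute $c_{\rm H}(\alpha)$ at non-integer filling. The proof that $c_{\rm H}(\alpha)>1$ uses compactness and gives no explicit gap.

(d) The proofs apply without change if one minimizes over all states of trace $N$. The results concern the Hartree functional. We make no claim about its accuracy for the many-body problem.

### 1.5 Organization of the paper and strategy of proof

Section 2 shows how to glue and cut states while preserving the relation $B=2\pi\alpha\rho$. Section 3 constructs two families of trial states. The first proves the upper bound in (1.4). The second consists of stripes in the partially filled Landau level and proves the upper bound on $c_{\rm H}$.

Section 4 proves a lower bound on the kinetic energy in an inhomogeneous field, with the constant of the free Fermi gas and an explicit remainder. It gives $c_{\rm H}\ge1$.

Section 5 uses the remainder to describe states that almost saturate this bound. Such a state almost commutes with its own magnetic field. This forces the field to be nearly constant on the microscopic scale, and a constant field costs the energy (1.2). Section 6 completes the proofs.

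The letter $C$ denotes positive constants that may depend on $\alpha$ and may change between occurrences. For operators, $\|\cdot\|_2$ is the Hilbert–Schmidt norm. We write $t_\pm=\max\{\pm t,0\}$.

## 2. Preliminaries

### 2.1 Basic inequalities and changes of gauge

A *local state* on an open square $Q$ is an operator $\gamma=\sum_l|f_l\rangle\langle f_l|$ on $L^2(Q)$ with $0\le\gamma\le1$ and $\sum_l\|f_l\|_{H^1(Q)}^2<\infty$. The restriction $1_Q\gamma1_Q$ of a state is an example.

The diamagnetic and Cauchy–Schwarz inequalities give, for states and for local states,
$$|\nabla\sqrt\rho|^2\le\tau_A .\tag{2.1}$$
In particular $\rho\in L^p$ for all $1\le p<\infty$. The potential $A[\rho]$ is then bounded, because
$$\|A[\rho]\|_\infty\le C(\|\rho\|_1+\|\rho\|_3).\tag{2.2}$$
We also use the magnetic Lieb–Thirring inequality [LS, Chapter 4]. It says that, for every state and every $A\in L^2_{\rm loc}$,
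$$\int\rho^2\le C\int\tau_A\tag{2.3}$$
with a universal constant.

Suppose that $A,A'\in L^4(Q;\mathbb R^2)$ have the same curl in $Q$. Then $A-A'=\nabla\vartheta$ with $\vartheta\in W^{1,4}(Q)$. Replacing $(\gamma,A)$ by $(e^{i\vartheta}\gamma e^{-i\vartheta},A')$ leaves $\rho$, the kinetic energy density and $|\gamma(x,y)|$ unchanged. This has two consequences.

**(G1)** If $\gamma$ is supported in $Q$ and $A\in L^4(Q;\mathbb R^2)$ satisfies $\operatorname{curl}A=2\pi\alpha\rho$ in $Q$, then $\int\tau_A\ge2\pi c_{\rm H}(\operatorname{Tr}\gamma)^2/|Q|$.

**(G2)** Let $\gamma_1,\dots,\gamma_k$ be supported in disjoint squares. After a gauge transformation in each square, their sum is a state $\gamma$ with density $\sum_i\rho_i$ and $\mathcal K(\gamma)=\sum_i\mathcal K(\gamma_i)$.

### 2.2 A self-consistent cutoff

**Lemma 2.1.** *Let $\gamma$ be a local state on a square $Q$ of side $\ell$, and let $A\in L^4(Q;\mathbb R^2)$ satisfy $\operatorname{curl}A=2\pi\alpha\rho$. For $0<w<\ell/2$ let $S_1,\dots,S_4\subset Q$ be the strips of width $w$ along the sides, and let $S$ be their union. Let $h_i$ be the integral of $\rho$ across $S_i$, as a function of the coordinate along the side. Then*
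$$\frac{2\pi c_{\rm H}}{|Q|}\Big(\int_{Q\setminus S}\rho\Big)^2\le\int_Q\tau_A+C\int_S\big(\tau_A+w^{-2}\rho\big)+C\sum_{i=1}^4\int h_i^3 .$$

*Proof.* Let $Q=(-\ell/2,\ell/2)^2$. Put $\chi_j=\min\{1,(\ell/2-|x_j|)/w\}$ and $\chi=\chi_1\chi_2$. The state $\chi\gamma\chi$ is supported in $Q$ and has density $\chi^2\rho$. Define $a\in L^4(Q;\mathbb R^2)$ by
$$a_1(x)=-2\pi\alpha\int_0^{x_2}\big[\chi_1^2(1-\chi_2^2)\rho\big](x_1,s)\,ds,\qquad a_2(x)=2\pi\alpha\int_0^{x_1}\big[(1-\chi_1^2)\rho\big](s,x_2)\,ds .$$
Then $\operatorname{curl}(A-a)=2\pi\alpha\chi^2\rho$, so (G1) applies to $\chi\gamma\chi$ and $A-a$.

The kinetic energy density of this pair equals $\tau_A$ on $Q\setminus S$. On $S$ it is at most $3(\tau_A+|\nabla\chi|^2\rho+|a|^2\rho)$. The component $a_2$ vanishes outside the two vertical strips, and $|a_2|\le2\pi h_i$ on each of them. The same holds for $a_1$ and the horizontal strips. Hence $\int|a|^2\rho\le4\pi^2\sum_i\int h_i^3$. ∎

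## 3. Trial States and their Hartree Energy

### 3.1 The upper bound on (1.4)

As in [CLR], we place independent states in disjoint squares. An additional step turns the result into a projection.

**Proposition 3.1.** *We have $\limsup_{N\to\infty}N^{-2}E^{\rm H}(N,\alpha)\le E^{\rm TF}(c_{\rm H})$.*

*Proof.* Fix $\eta>0$. Choose a state $\gamma_0$ supported in the unit square, of trace $m>0$, with $\mathcal K(\gamma_0)<(2\pi c_{\rm H}+\eta)m^2$. We may assume that it has finite rank and that its eigenvalues are multiples of $1/M$ for some integer $M$. Indeed, replace each eigenvalue $\lambda$ by $\lfloor M\lambda\rfloor/M$. As $M\to\infty$, the trace and the energy converge, by dominated convergence and (2.2).

Let $\varrho=\sum_i\varrho_i1_{Q_i}$ have integral one, with finitely many disjoint squares $Q_i$ and $\varrho_i>0$. Fill $Q_i$ with a grid of squares of area $m/(N\varrho_i)$, and round their number down to a multiple of $M$. This leaves $N\varrho_i|Q_i|/m-O(\sqrt N)$ squares. Put a rescaled copy of $\gamma_0$ in each.

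The total trace is an integer $N'\le N$ with $N-N'=O(\sqrt N)$. Add $N-N'$ squares of side $N^{-1/2}$ in a fixed bounded region away from the $Q_i$. Each of them carries a rescaled copy of a fixed rank-one projection. By (G2) we obtain a state $\gamma$ of trace $N$ with
$$\mathcal E_N(\gamma)\le N^2\int\big((2\pi c_{\rm H}+\eta)\varrho^2+V\varrho\big)+o(N^2).$$

Now divide the copies of $\gamma_0$ into groups of $M$. Consider one group and one normalized eigenfunction of $\gamma_0$, with eigenvalue $k/M$. Let $f^{(1)},\dots,f^{(M)}$ be its gauge-transformed copies. Replace $\frac kM\sum_l|f^{(l)}\rangle\langle f^{(l)}|$ by the projection onto the orthonormal functions
$$M^{-1/2}\sum_{l=1}^Me^{2\pi ils/M}f^{(l)},\qquad s=1,\dots,k .$$
The $f^{(l)}$ live on disjoint squares, so neither $\rho$ nor $\tau_{A[\rho]}$ changes. Doing this for all groups and eigenfunctions yields a rank-$N$ projection with the same energy. Finally, let $\eta\to0$ and let $\varrho$ approximate the Thomas–Fermi minimizer. ∎

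### 3.2 Stripes in the partially filled Landau level

The zeros of the form factor $F_n$ are known to favor stripes in the Hartree–Fock theory of higher Landau levels [KFS], where the energy gain comes from exchange. Our functional has no exchange term. The gain comes instead from the coupling of the current to the modulated field.

**Proposition 3.2.** *We have $\beta_n>0$ for all $n\ge1$, and $c_{\rm H}(\alpha)\le c(\alpha)-\beta_n\alpha^3\min\{\theta,1-\theta\}^2$ for all $0<\alpha\le1$.*

*Proof.* For $n\ge1$ the polynomial $L_n$ has a positive zero. The function $F_n^2/q$ vanishes at the corresponding point and is positive just to its right. Hence $\beta_n>0$.

Let $e_j$ be the real normalized Hermite functions, with $-e_j''+s^2e_j=(2j+1)e_j$. They satisfy $\int e_n(s)^2\cos(qs)\,ds=F_n(q)$. Put $t=\min\{\theta,1-\theta\}$, fix $q>0$, and define
$$\gamma=\sum_{j=0}^n\int_{\mathbb R}\nu_j(k)\,|\psi_{j,k}\rangle\langle\psi_{j,k}|\,dk,\qquad \psi_{j,k}(x)=\frac{e^{-ikx_2}}{\sqrt{2\pi}}\,e_j(x_1-k).$$
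Here $\nu_j=1$ for $j<n$, and $\nu_n(k)=\theta+t\cos(qk)$. A Fourier transformation in $x_2$ shows that $0\le\gamma\le1$. The density is
$$\rho(x)=\frac1{2\pi}\big(\alpha^{-1}+tF_n(q)\cos(qx_1)\big).$$
Thus $\operatorname{curl}A=2\pi\alpha\rho$ for
$$A=(0,\,x_1+a(x_1)),\qquad a(x_1)=\frac{\alpha tF_n(q)}{q}\sin(qx_1).$$

The kinetic energy density is $\tau_A=\tau_{(0,x_1)}+2aJ+a^2\rho$, where
$$J(x)=\frac1{2\pi}\sum_j\int\nu_j(k)\,(x_1-k)\,e_j(x_1-k)^2\,dk=-\frac t{2\pi}F_n'(q)\sin(qx_1).$$
All these densities are bounded and periodic in $x_1$. We denote averages over a period by a bar. Then $\bar\rho=(2\pi\alpha)^{-1}$ and
$$2\pi\bar\tau_A=n^2+(2n+1)\theta-\alpha t^2\frac{F_nF_n'}q+\alpha t^2\frac{F_n^2}{2q^2}=\frac{c(\alpha)}{\alpha^2}-\frac{\alpha t^2}2\Big(\frac{F_n^2}q\Big)' .$$

The restriction of $\gamma$ to a square of side $\ell$ is a local state. Lemma 2.1 with $w=1$ gives $2\pi c_{\rm H}\bar\rho^2\ell^2\le\bar\tau_A\ell^2+O(\ell)$. Let $\ell\to\infty$ and optimize over $q$. ∎

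## 4. The Kinetic Energy in an Inhomogeneous Field

In this section $\Omega$ is an open square. The field $B\ge0$ is compactly supported and belongs to $L^p$ for all $p<\infty$. We put $\varphi=(2\pi)^{-1}\log|\cdot|*B$, so that $A=\nabla^\perp\varphi$ is bounded and has curl $B$. Let $\Pi=-i\nabla+A$, and let $H=\Pi^2$ with Dirichlet boundary conditions on $\Omega$.

### 4.1 A sum rule for the Pauli operators

Let $z=x_1+ix_2$. On $H_0^1(\Omega)$ we consider
$$Z=\Pi_1-i\Pi_2=-2i\,e^{-\varphi}\partial_z\,e^{\varphi},\qquad Z^\dagger=\Pi_1+i\Pi_2 .$$
Integration by parts gives
$$\|Zf\|^2=\|\Pi f\|^2-\int B|f|^2,\qquad \|Z^\dagger f\|^2=\|\Pi f\|^2+\int B|f|^2 .\tag{4.1}$$

The operator $Z$ is injective, and $\|Zf\|\ge\|\nabla f\|-\|A\|_\infty\|f\|$. Hence $P=Z^*Z$ has an orthonormal eigenbasis $(u_i)$ with eigenvalues $0<E_i\to\infty$. For each $\epsilon\in(0,1)$ it obeys
$$P\ge-(1-\epsilon)\Delta_\Omega-C_\epsilon,\tag{4.2}$$
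where $\Delta_\Omega$ is the Dirichlet Laplacian and $C_\epsilon$ depends on $A$.

The functions $v_j=E_j^{-1/2}Zu_j$ are orthonormal and span the range of $Z$. We complete them to an orthonormal basis $(w_j)$ of $L^2(\Omega)$. This is an eigenbasis of $\tilde P=ZZ^*$. Its eigenvalues $\tilde E_j$ are the $E_j$ on the vectors $v_j$, and zero on the added vectors.

For a continuous function $f$, let $\bar f(s,t)$ be its mean value between $s$ and $t$, with $\bar f(s,s)=f(s)$.

**Lemma 4.1.** *There is a number $0\le\sigma\le|\Omega|/(4\pi)$ such that, for every continuous $f\ge0$,*
$$\sum_{i,j}|\langle u_i,w_j\rangle|^2\,\bar f(E_i,\tilde E_j)=\sigma\int_0^\infty f(t)\,dt .$$

The proof uses sum rules of the kind found in [HS]. For $A=0$, the formula for $\sigma$ below corresponds to the trace identity of Speciel [S].

*Proof.* Put
$$p_{ij}=|\langle u_i,v_j\rangle|^2,\qquad \kappa_i=1-\sum_jp_{ij}\ge0,\qquad \xi_{ji}=|\langle u_j,zu_i\rangle|^2 .$$
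We have $Z(zu_i)=zZu_i-2iu_i$ and $Z(\bar zu_j)=\bar zZu_j$. Together with the eigenvalue equations these give
$$-2i\langle Zu_j,u_i\rangle=\langle Zu_j,Z(zu_i)\rangle-\langle Z(\bar zu_j),Zu_i\rangle=(E_j-E_i)\langle u_j,zu_i\rangle .$$
Therefore
$$p_{ij}=\frac{(E_j-E_i)^2}{4E_j}\,\xi_{ji}.\tag{4.3}$$
In particular, $p_{ij}=0$ when $E_i=E_j$.

By (4.1) and the IMS formula, $\|Z(x_ku_i)\|^2-E_i\|x_ku_i\|^2=1$ for $k=1,2$. Also $\xi_{ji}+\xi_{ij}=2\sum_k|\langle u_j,x_ku_i\rangle|^2$. Hence
$$\sum_j(E_j-E_i)(\xi_{ji}+\xi_{ij})=4 .$$
Use this identity for the term $1$ in the definition of $\kappa_i$, and insert (4.3). The result is
$$\frac{\kappa_i}{E_i}=\frac14\sum_j(E_j-E_i)\Big(\frac{\xi_{ji}}{E_j}+\frac{\xi_{ij}}{E_i}\Big)=\sum_{j:\,E_j\ne E_i}\frac{p_{ij}+p_{ji}}{E_j-E_i}.$$
The summand is antisymmetric in $(i,j)$. Thus, if $t$ is not an eigenvalue,
$$\omega(t):=\sum_{E_i<t<E_j}\frac{p_{ij}+p_{ji}}{E_j-E_i}=\sum_{E_i<t}\frac{\kappa_i}{E_i}.$$
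So $\omega(t)$ increases to $\sigma:=\sum_i\kappa_i/E_i$. By Tonelli's theorem,
$$\sum_{i,j}p_{ij}\,\bar f(E_i,E_j)=\int_0^\infty f\omega,\qquad \sum_i\kappa_i\,\bar f(E_i,0)=\int_0^\infty f(t)\sum_{E_i>t}\frac{\kappa_i}{E_i}\,dt .$$
Adding these two equations gives the claimed identity.

To bound $\sigma$, take $f(t)=se^{-st}$ in the first equation. Convexity gives $\bar f(E_i,E_j)\le\frac12(f(E_i)+f(E_j))$. The row and column sums of $(p_{ij})$ are at most one. Using (4.2) and $\operatorname{Tr}e^{s\Delta_\Omega}\le|\Omega|/(4\pi s)$, we find
$$\int_0^\infty se^{-st}\omega(t)\,dt\le s\operatorname{Tr}e^{-sP}\le\frac{e^{sC_\epsilon}|\Omega|}{4\pi(1-\epsilon)} .$$
Let $s\to0$ and then $\epsilon\to0$. ∎

### 4.2 A lower bound with remainder

Fix $\Lambda>0$. The operators $X=P-\Lambda$ and $Y=\tilde P-\Lambda$ have the eigenvalues $a_i=E_i-\Lambda$ and $b_j=\tilde E_j-\Lambda$. For a state $\gamma$ supported in $\Omega$, put
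$$U_{ij}=\langle u_i,w_j\rangle,\qquad G_{ij}=\langle u_i,\gamma w_j\rangle,$$
$$s_{ij}=|a_i|+|b_j|,\qquad r_{ij}=(a_i)_-+(b_j)_-,\qquad W_{ij}=s_{ij}G_{ij}-r_{ij}U_{ij}.$$
We suppress the indices in sums and omit terms with $s_{ij}=0$. Traces are understood in the sense of quadratic forms. By (4.1),
$$\operatorname{Tr}(X+Y)\gamma=2\int\tau_A-2\Lambda\operatorname{Tr}\gamma,\qquad \operatorname{Tr}(|X|+|Y|)\gamma\le2\int\tau_A+2\Lambda\operatorname{Tr}\gamma .\tag{4.4}$$

**Proposition 4.2.** *For every state $\gamma$ supported in $\Omega$,*
$$D(\gamma):=\int\tau_A-\Lambda\operatorname{Tr}\gamma+\frac{\Lambda^2|\Omega|}{8\pi}\ \ge\ \frac12\sum\frac{|W|^2}s+\frac12\operatorname{Tr}(|X|+|Y|)(\gamma-\gamma^2)\ \ge\ 0 .$$

Completing a square in a mixed pair of eigenbases is an idea from quantum hypothesis testing, see [NS] and [CL].

*Proof.* For $f(t)=(\Lambda-t)_+$, a direct computation gives $\bar f(E_i,\tilde E_j)=r_{ij}^2/(2s_{ij})$. Lemma 4.1 therefore yields
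$$\sum\frac{r^2|U|^2}s=\sigma\Lambda^2\le\frac{\Lambda^2|\Omega|}{4\pi}.$$
Parseval's identity in $i$ and in $j$ gives
$$\sum s|G|^2=\operatorname{Tr}(|X|+|Y|)\gamma^2,\qquad \sum r\,\overline GU=\operatorname{Tr}(X_-+Y_-)\gamma .\tag{4.5}$$
The second sum converges absolutely by Cauchy–Schwarz. Since $|X|-2X_-=X$, and likewise for $Y$, expanding the square gives
$$\sum\frac{|W|^2}s+\operatorname{Tr}(|X|+|Y|)(\gamma-\gamma^2)=\operatorname{Tr}(X+Y)\gamma+\sigma\Lambda^2\le2D(\gamma).\qquad∎$$

*Proof of Theorem 2 (a).* Given $\gamma\ne0$ supported in $\Omega$, take $B=2\pi\alpha\rho$ and $\Lambda=4\pi\operatorname{Tr}\gamma/|\Omega|$. Then $A=A[\rho]$, and $D(\gamma)\ge0$ reads $\mathcal K(\gamma)\ge2\pi(\operatorname{Tr}\gamma)^2/|\Omega|$. Thus
$$c_{\rm H}(\alpha)\ge1\quad\text{for every }\alpha .\tag{4.6}$$
If $\theta=0$, Proposition 3.2 gives the reverse inequality. ∎

## 5. The Structure of Low-Energy States

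In this section lengths are measured in units of the mean particle distance. For a state or local state with density $\rho$, we write
$$g=\frac\rho{1+\rho},\qquad \mathcal C(\gamma)=\iint\big(g(x)-g(y)\big)^2|\gamma(x,y)|^2\,dx\,dy .$$

### 5.1 Low-energy states almost commute with their density

**Proposition 5.1.** *Let $\gamma$ be supported in a square $\Omega$ with $|\Omega|=\operatorname{Tr}\gamma=N$. If $\mathcal K(\gamma)\le(2\pi+\epsilon)N$ with $0<\epsilon\le1$, then $\mathcal C(\gamma)\le C\epsilon^{1/8}N$.*

*Proof.* We use Section 4 with $B=2\pi\alpha\rho$ and $\Lambda=4\pi$, so that $D(\gamma)\le\epsilon N$. For $T\in\{H-\Lambda,\,X\}$ define
$$d(T)=\|T_+^{1/2}\gamma\|_2^2+\|T_-^{1/2}(1-\gamma)\|_2^2 .$$
This measures how far $\gamma$ is from being a Fermi sea for $T$. We show that it is small for both operators, and then use that their difference is $B$.

*Step 1: the operator $T=H-\Lambda$.* Proposition 4.2, applied to the projection $1(H<\Lambda)$, gives $\operatorname{Tr}T_-\le\Lambda^2|\Omega|/(8\pi)$. Hence
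$$d(H-\Lambda)\le\operatorname{Tr}T_+\gamma+\operatorname{Tr}T_-(1-\gamma)=\operatorname{Tr}T\gamma+\operatorname{Tr}T_-\le\epsilon N .\tag{5.1}$$

*Step 2: the positive part of $X$.* By (4.5),
$$\operatorname{Tr}(X_++Y_+)\gamma=\sum\overline GW+\operatorname{Tr}(|X|+|Y|)(\gamma-\gamma^2).$$
By (4.4) we have $\sum s|G|^2\le CN$. Cauchy–Schwarz and Proposition 4.2 now give
$$\operatorname{Tr}(X_++Y_+)\gamma\le C\epsilon^{1/2}N .\tag{5.2}$$

*Step 3: the negative part of $X$.* Let $\gamma_0=1(P<\Lambda)$. Denote its density by $\rho_0$, and put $K_0=\operatorname{Tr}H\gamma_0$. By (2.3), $\|B\|_{L^2}^2\le CN$ and $\|\rho_0\|_{L^2}^2\le CK_0$. Then (4.1) gives
$$K_0\le\Lambda\int\rho_0+\int B\rho_0\le C\sqrt N\,\|\rho_0\|_{L^2}\le C\sqrt{NK_0}.$$
Hence $K_0+\operatorname{Tr}\gamma_0\le CN$.

Let $\sum'$ denote the sum over all $j$ and over those $i$ with $a_i<0$. Applying (4.4) to $\gamma_0$ gives $\sum's|U|^2\le CN$. The matrix $G'=U-G$ of $1-\gamma$ therefore satisfies $\sum's|G'|^2\le CN$.

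For $a_i<0$, the definition of $W$ reads $r_{ij}G'_{ij}=(b_j)_+G_{ij}-W_{ij}$, and $r_{ij}\ge|a_i|$. It follows that
$$\|X_-^{1/2}(1-\gamma)\|_2^2={\sum}'|a|\,|G'|^2\le\Big({\sum}'s|G'|^2\Big)^{1/2}\Big[\Big(\sum b_+|G|^2\Big)^{1/2}+\Big(\sum\frac{|W|^2}s\Big)^{1/2}\Big].$$
Since $\sum b_+|G|^2\le\operatorname{Tr}Y_+\gamma$, we conclude from (5.2) and Proposition 4.2 that
$$d(X)\le C\epsilon^{1/4}N .\tag{5.3}$$

*Step 4: the commutator.* Let $L=i[g,\gamma]$, which is self-adjoint. We have $0\le g\le1$, and by (2.1)
$$|\nabla g|^2\rho=\frac{4\rho^2}{(1+\rho)^4}|\nabla\sqrt\rho|^2\le\tau_A .$$
Thus $L$ maps into $H_0^1(\Omega)$, and $\|L\|_2^2+\|\Pi L\|_2^2\le CN$. Since $0\le P\le H$, this implies $\||T|^{1/2}L\|_2^2\le CN$ for both choices of $T$.

Using the Hilbert–Schmidt inner product, set
$$q_T=\langle T_+^{1/2}\gamma,T_+^{1/2}L\rangle-\langle T_-^{1/2}\gamma,T_-^{1/2}L\rangle .$$
This is $\operatorname{Tr}\gamma TL$ in the sense of forms. The operator $T_-$ has finite rank and $\operatorname{Tr}T_-L$ is real. Therefore
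$$\operatorname{Im}q_T=\operatorname{Im}\langle T_+^{1/2}\gamma,T_+^{1/2}L\rangle+\operatorname{Im}\langle T_-^{1/2}(1-\gamma),T_-^{1/2}L\rangle .$$
By (5.1) and (5.3), $|\operatorname{Im}q_T|\le C\sqrt{d(T)N}\le C\epsilon^{1/8}N$.

On the other hand, the forms of $H-\Lambda$ and $X$ differ by $B$. Hence
$$q_{H-\Lambda}-q_X=i\iint B(x)\big(g(x)-g(y)\big)|\gamma(x,y)|^2=\frac i2\iint\big(B(x)-B(y)\big)\big(g(x)-g(y)\big)|\gamma(x,y)|^2 .$$
The integrals converge absolutely because $\int|\gamma(x,y)|^2dy\le\rho(x)$. The map $t\mapsto t/(1+t)$ is increasing and 1-Lipschitz on $[0,\infty)$. So the last integral is at least $2\pi\alpha\,\mathcal C(\gamma)$. ∎

### 5.2 The energy of almost commuting states

**Lemma 5.2.** *For $R>4$ and $M>0$ there is $\delta>0$ with the following property. Let $\gamma$ be a local state of trace $m$ on a square $Q$ of side $R$, and let $A\in L^4(Q;\mathbb R^2)$ satisfy $\operatorname{curl}A=2\pi\alpha\rho$. If $m+\int_Q\tau_A\le M$ and $\mathcal C(\gamma)\le\delta$, then*
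$$\int_Q\tau_A\ge2\pi c(\alpha)\Big(1-\frac4R\Big)\frac{m^2}{R^2}-\frac{4m}R-1 .\tag{5.4}$$

*Proof.* Suppose that $(\gamma_k,A_k)$ satisfy the bound by $M$, have $\mathcal C(\gamma_k)\to0$, and violate (5.4). After a change of gauge, $A_k=A[\rho_k]$, where $\rho_k$ is extended by zero.

*Compactness.* By (2.1), the $\rho_k$ are bounded in $L^p(Q)$ for every $p<\infty$. By (2.2), the $A_k$ are uniformly bounded. So $\operatorname{Tr}(1-\Delta^{\rm Neu})\gamma_k$ is bounded, where $\Delta^{\rm Neu}$ is the Neumann Laplacian on $Q$. This operator has compact resolvent, and hence a subsequence converges in trace norm to a local state $\gamma$.

Along this subsequence, $\rho_k\to\rho$ in $L^1\cap L^3$, the kernels converge in $L^2(Q\times Q)$, and $A_k\to A=A[\rho]$ uniformly. It follows that $\mathcal C(\gamma)=0$. Fatou's lemma for traces gives $\int\tau_A\le\liminf\int\tau_{A_k}$. To reach a contradiction, it suffices to prove (5.4) for $\gamma$ without the term $-1$.

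*The limiting density is constant.* Since $\mathcal C(\gamma)=0$, the kernel $\gamma(x,y)$ vanishes almost everywhere on $\{\rho(x)\ne\rho(y)\}$. For $t>0$, multiplication by $p=1_{\{\rho>t\}}$ therefore commutes with $\gamma$. Hence $p\gamma p\le\gamma$, so $p\gamma p$ is a local state, and $p\sqrt\rho\in H^1(Q)$ by (2.1).

Then $p=\min\{1,\,p\sqrt{\rho/t}\}$ belongs to $H^1(Q)$. An indicator function in $H^1(Q)$ is constant. As $t$ is arbitrary, $\rho=m/R^2$ is constant.

*Comparison with Landau levels.* We may assume $m>0$. The field $B=2\pi\alpha\rho$ is constant in $Q$. After a change of gauge, $A$ is the restriction of the potential of the Landau Hamiltonian $H_B$ on $\mathbb R^2$.

Put $\chi=\min\{1,\operatorname{dist}(\cdot,\partial Q)\}$ on $Q$, and $\mu=(2n+1)B$. The kernel of $(H_B-\mu)_-$ equals $n(n+1)B^2/(2\pi)$ on the diagonal. Using $\nabla\rho=0$, then $0\le\gamma\le1$, and then (1.2), we obtain
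$$\int\chi^2\tau_A+\rho\int|\nabla\chi|^2=\operatorname{Tr}H_B\chi\gamma\chi\ge\mu\rho\int\chi^2-\operatorname{Tr}\chi(H_B-\mu)_-\chi=2\pi c(\alpha)\rho^2\int\chi^2 .$$
Since $\int\chi^2\ge R^2-4R$ and $\int|\nabla\chi|^2\le4R$, this is the required bound. ∎

## 6. The Lower Bound on (1.4) and Proof of Theorem 2 (b), (c)

### 6.1 Lower bounds in the limit

We return to macroscopic units. In the next statement $N$ need not be an integer.

**Proposition 6.1.** *Let $\gamma_N$ be a sequence of states with $\operatorname{Tr}\gamma_N=N\to\infty$ and $\mathcal K(\gamma_N)=O(N^2)$. Assume that $\rho_N/N\rightharpoonup\varrho$ weakly in $L^2(\mathbb R^2)$.*

*(a) We have $\liminf N^{-2}\mathcal K(\gamma_N)\ge2\pi c_{\rm H}(\alpha)\int\varrho^2$.*

*(b) Put $g_N=\rho_N/(N+\rho_N)$. Suppose that, for every $R>0$,*
$$\iint_{|x-y|\le2R/\sqrt N}\big(g_N(x)-g_N(y)\big)^2|\gamma_N(x,y)|^2\,dx\,dy=o(N).\tag{6.1}$$
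*Then $\liminf N^{-2}\mathcal K(\gamma_N)\ge2\pi c(\alpha)\int\varrho^2$.*

*Proof.* Write $\tau=\tau_{A[\rho_N]}$. By (2.3), $\|\rho_N\|_{L^2}=O(N)$. Fix $0\le\zeta\in C_c(\mathbb R^2)$, and let $\zeta_Q$ be its value at the center of a square $Q$. Constants may now depend on $\zeta$ and on the sequence. Both parts use
$$\frac{m^2}{|Q|}\ge2N\zeta_Q\,m-N^2\zeta_Q^2|Q|,\qquad \sup_\zeta\int(2\zeta\varrho-\zeta^2)=\int\varrho^2 .\tag{6.2}$$

(a) Fix $\ell>0$ and put $w=N^{-1/2}$. Consider a grid of squares of side $\ell$, and let $S$ be the $w$-neighborhood of the grid lines. By averaging over translations, we can position the grid so that
$$\int_S(\tau+\rho_N^2+N\rho_N)\le C_\ell N^{3/2}.$$

For each grid line, let $h_k$ be the integral of $\rho_N$ across the strip of width $2w$ around it. Cauchy–Schwarz and (2.1) give
$$\sum_k\int h_k^2\le C_\ell N,\qquad \sum_k\int\big|(\sqrt{h_k})'\big|^2\le C_\ell N^{3/2}.$$
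The one-dimensional Gagliardo–Nirenberg inequality
$$\int h^3\le C\Big(\int h^2\Big)^{4/3}\Big(\int\big|(\sqrt h)'\big|^2\Big)^{1/3}$$
then shows that $\sum_k\int h_k^3\le C_\ell N^{11/6}$.

Summing Lemma 2.1 over the grid yields
$$\mathcal K(\gamma_N)\ge2\pi c_{\rm H}\sum_Q\frac1{|Q|}\Big(\int_{Q\setminus S}\rho_N\Big)^2-C_\ell N^{11/6}.$$
The mass in $S$ is $O(\sqrt N)$. Apply (6.2), let $N\to\infty$ and then $\ell\to0$, and take the supremum over $\zeta$.

(b) Fix $R>4$ and $M>0$, and take $\delta$ from Lemma 5.2. Tile the plane by squares $Q$ of side $R/\sqrt N$, and put $m_Q=\int_Q\rho_N$. Call $Q$ *good* if the following two conditions hold:

- $m_Q+N^{-1}\int_Q\tau\le M$;
- the integral over $Q\times Q$ of the integrand in (6.1) is at most $\delta$.

After a dilation by $\sqrt N$, Lemma 5.2 gives for every good square
$$\int_Q\tau\ge2\pi c(\alpha)\Big(1-\frac4R\Big)\frac{m_Q^2}{|Q|}-\frac{4Nm_Q}R-N .$$

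At most $CN/M+o(N)$ squares are not good, and their total area is at most $CR^2/M+o(1)$. By Cauchy–Schwarz, they carry a mass of at most $CNR/\sqrt M+o(N)$.

For large $N$, at most $CN/R^2$ squares meet the support of $\zeta$. Summing over the good ones among them and using (6.2), we find
$$\liminf N^{-2}\mathcal K(\gamma_N)\ge2\pi c(\alpha)\Big(1-\frac4R\Big)\int(2\zeta\varrho-\zeta^2)-\frac{CR}{\sqrt M}-\frac CR .$$
Let $M\to\infty$, then $R\to\infty$, and take the supremum over $\zeta$. ∎

### 6.2 Conclusion

*Proof of Theorem 1.* Let $\gamma_N$ be approximate minimizers. Proposition 3.1 gives $\mathcal E_N(\gamma_N)=O(N^2)$. By (2.3) and Assumption 1.1, the sequence $\rho_N/N$ is bounded in $L^2$ and tight. Every weak limit point $\varrho$ is thus a probability density.

Along a subsequence converging to $\varrho$, Proposition 6.1 (a) and $V\ge0$ give
$$\liminf N^{-2}\mathcal E_N(\gamma_N)\ge\int(2\pi c_{\rm H}\varrho^2+V\varrho)\ge E^{\rm TF}(c_{\rm H}).$$
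Together with Proposition 3.1 this proves (1.4). It also shows that every limit point is the unique minimizer $\rho^{\rm TF}_{c_{\rm H}}$. ∎

*Proof of Theorem 2 (b).* In view of Proposition 3.2 and (4.6), it remains to exclude $c_{\rm H}=1$. Suppose that $c_{\rm H}=1$, and take a minimizing sequence for (1.1).

By (G2), gluing $k^2$ copies of a state into a square of $k$ times the side length does not change the quotient in (1.1). After rescaling, we therefore have states $\gamma_N$ supported in the unit square, with $\operatorname{Tr}\gamma_N=N\to\infty$ and $\mathcal K(\gamma_N)=(2\pi+o(1))N^2$.

Proposition 5.1, applied after a dilation by $\sqrt N$, shows that (6.1) holds. Any weak limit point $\varrho$ of $\rho_N/N$ is a probability density on the unit square, so $\int\varrho^2\ge1$. Proposition 6.1 (b) then gives $1\ge c(\alpha)$. This contradicts (1.2), because $\theta\ne0$. ∎

*Proof of Theorem 2 (c).* Suppose that $\rho_N/N$ converges in $L^1$ along a subsequence. By Theorem 1 the limit is $\varrho=\rho^{\rm TF}_{c_{\rm H}}$. The function $g=\varrho/(1+\varrho)$ is uniformly continuous, and
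$$\|g_N-g\|_{L^2}^2\le\|\rho_N/N-\varrho\|_{L^1}\to0 .$$
Since $\int|\gamma_N(x,y)|^2dy\le\rho_N(x)$, the left side of (6.1) is at most
$$6\int(g_N-g)^2\rho_N+3N\sup_{|x-y|\le2R/\sqrt N}|g(x)-g(y)|^2\le6\|g_N-g\|_{L^2}\|\rho_N\|_{L^2}+o(N)=o(N).$$
Proposition 6.1 (b) now gives $\liminf N^{-2}\mathcal E_N(\gamma_N)\ge E^{\rm TF}(c(\alpha))$. By part (b), $E^{\rm TF}(c(\alpha))>E^{\rm TF}(c_{\rm H}(\alpha))$, which contradicts (1.4). ∎
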